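\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\title{Toeplitz determinants with a potential and Fisher--Hartwig singularities:\\ a short proof of the asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the large $n$ asymptotics of Toeplitz determinants with symbol $e^{-nV+W}\omega$, where $\omega$ has Fisher--Hartwig singularities and the equilibrium measure of $V$ has a positive density on the whole unit circle. The result is due to Blackstone, Charlier and Lenells; one term of their constant needs a correction, which we supply. The proof uses no Riemann--Hilbert problem, and the Fisher--Hartwig theorem for $V=0$ is obtained rather than assumed. For small imaginary exponents, the Geronimo--Case--Borodin--Okounkov identity reduces the problem to a determinant of fixed size, up to any prescribed power of $1/n$. The two-constants theorem then extends this reduction to all admissible exponents.
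\end{abstract}

\section{Introduction}

This paper concerns the behavior as $n\to\infty$ of the determinant
\begin{equation}\label{def}
D_n(f)=\det (f_{j-k})_{j,k=0}^{n-1},\qquad f(z)=e^{-nV(z)+W(z)}\,\omega(z),\quad z\in\T,
\end{equation}
where $\T$ is the unit circle. We write $h_\ell$ or $[h]_\ell$ for the Fourier coefficients of a function $h$ on $\T$, and we set $h_\pm(z)=\sum_{\ell\ge1}h_{\pm\ell}z^{\pm\ell}$. The functions $V$ and $W$ are analytic near $\T$, and $V$ is real on $\T$. The singularities sit at the points $t_k=e^{i\theta_k}$, where $0=\theta_0<\dots<\theta_m<2\pi$, and are given by
\begin{equation}\label{omega}
\omega(z)=\prod_{k=0}^m|z-t_k|^{\alpha_k}e^{i\beta_k(\arg(z/t_k)-\pi)},\qquad \arg(z/t_k)\in(0,2\pi).
\end{equation}
Each pair $(\alpha_k,\beta_k)$ belongs to
\[
\Omega=\{(\alpha,\beta)\in\C^2:\ \re\alpha>-1,\ |\re\beta|<\tfrac12\}.
\]
Our hypothesis on the potential is that
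\begin{equation}\label{psi}
\psi(z)=\frac1{2\pi}\Big(1-\sum_{\ell\ge1}\ell\,(V_\ell z^\ell+V_{-\ell}z^{-\ell})\Big)>0,\qquad z\in\T.
\end{equation}
Then $d\mu_V=\psi(e^{i\theta})d\theta$ is the equilibrium measure of $V$. Indeed, the energy $\iint\log|z-s|^{-1}d\mu(z)d\mu(s)+\int Vd\mu$ of a probability measure $\mu$ equals $\sum_{\ell\ge1}\ell^{-1}|\int z^{-\ell}d\mu+\ell V_\ell|^2$ plus a constant, and this sum vanishes for $\mu=\mu_V$. The error in our main result is measured by
\[
\varepsilon_n=n^{-1}+n^{-2+2\gamma},\qquad \gamma=\max_{j,k}|\re(\beta_j-\beta_k)|<1 .
\]

\begin{theorem}[Asymptotics of $D_n(f)$]\label{main}
Let $m\geq 0$ and let $V$, $W$, $\omega$ be as above. As $n\to\infty$,
\begin{equation}\label{asymp}
D_n(f)=\exp\big(C_1n^2+C_2n+C_3\log n+C_4+\mathcal E_n\big),\qquad \mathcal E_n=\bigO(\varepsilon_n),
\end{equation}
where, with $G$ the Barnes function,
\begin{align*}
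C_1={}&-\frac{V_0}{2}-\frac12\int V\,d\mu_V,\\
C_2={}&\sum_{k=0}^m\Big(\frac{\alpha_k}{2}(V(t_k)-V_0)-2i\beta_k\im V_+(t_k)\Big)+\int W\,d\mu_V,\\
C_3={}&\sum_{k=0}^m\Big(\frac{\alpha_k^2}{4}-\beta_k^2\Big),\\
C_4={}&\sum_{\ell\ge1}\ell W_\ell W_{-\ell}-\sum_{k=0}^m\frac{\alpha_k}{2}(W(t_k)-W_0)+\sum_{k=0}^m\beta_k\big(W_+(t_k)-W_-(t_k)\big)\\
&+\sum_{j<k}\Big\{\frac{i(\alpha_j\beta_k-\alpha_k\beta_j)}{2}(\theta_k-\theta_j-\pi)+\Big(2\beta_j\beta_k-\frac{\alpha_j\alpha_k}{2}\Big)\log|t_j-t_k|\Big\}\\
&+\sum_{k=0}^m\log\frac{G(1+\frac{\alpha_k}2+\beta_k)G(1+\frac{\alpha_k}2-\beta_k)}{G(1+\alpha_k)}+\sum_{k=0}^m\Big(\frac{\alpha_k^2}{4}-\beta_k^2\Big)\log\big(2\pi\psi(t_k)\big).
\end{align*}
Moreover, if $\partial$ is a partial derivative of any order in the $\alpha_k$ and $\beta_k$, whose total order in the $\beta_k$ is $\kappa$, then
\begin{equation}\label{deriv}
\partial\mathcal E_n=\bigO\big((\log n)^{\kappa}\varepsilon_n\big).
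\end{equation}
Both estimates are uniform when the pairs $(\alpha_k,\beta_k)$ stay in a compact subset of $\Omega$ and the distances $|t_j-t_k|$, $j\neq k$, stay bounded below.
\end{theorem}

This is Theorem 1.1 of Blackstone, Charlier and Lenells \cite{BCL} (we refer throughout to the arXiv version), with two differences. The first is that our error term is smaller. Theirs has $n^{-1+2\beta_{\max}}$ in place of $\varepsilon_n$, where $\beta_{\max}=\max_{1\le k\le m}|\re\beta_k|$ (zero if $m=0$). Since $\gamma\le\beta_{\max}+\frac12$, we have $\varepsilon_n\le2n^{-1+2\beta_{\max}}$. The second difference is a correction.

\begin{remark}[The last term of $C_4$]\label{correction}
The formula in \cite{BCL} has $1-\frac{1}{2\pi\psi(t_k)}$ where we have $\log(2\pi\psi(t_k))$. In that form the statement is false for every non-constant $V$, as the following test shows. Put $w=e^{-nV}$. Heine's formula \eqref{heine} gives the exact identity
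\[
\int_\T w(t)\,D_n\big(|z-t|^2w\big)\frac{|dt|}{2\pi}=(n+1)D_{n+1}(w).
\]
Either version of the theorem, used with $n+1$ for $n$ and $W=V$, gives $D_{n+1}(w)\sim e^{C_1n^2-nV_0}$. Used with a single exponent $\alpha=2$, it shows that the integrand is asymptotic to $n\,c(t)e^{C_1n^2-nV_0}$, uniformly in $t$ (rotate the circle if $t$ is near $1$). Hence $c$ must have mean $1$. This holds for our value $c=2\pi\psi$. It fails for $c=\exp(1-\frac1{2\pi\psi})$, because $e^{1-1/x}<x$ for $0<x\ne1$.

The slip is a small one. The proof of \cite[Proposition 4.4]{BCL} works with the potential $sV$, whose density is $\psi_s=\frac{1-s}{2\pi}+s\psi$, but writes $\psi(t_k)$ for $\psi_s(t_k)$ in the denominator of $I_{3,s}$. Once $\psi_s$ is restored, the identity $\int_0^1(\psi-\frac1{2\pi})\psi_s^{-1}ds=\log(2\pi\psi)$ produces our term. The same replacement is needed in Theorem 1.3 of \cite{BCL} and in the variances of its Corollaries 1.5 and 1.6.
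\end{remark}

\subsection{History and related work}

For $V=0$, Theorem \ref{main} is a form of the conjecture of Fisher and Hartwig \cite{FH}. That conjecture was proved in increasing generality by Widom \cite{Widom}, Basor \cite{Basor}, B\"ottcher and Silbermann \cite{BS}, and Ehrhardt \cite{Ehr}. Deift, Its and Krasovsky \cite{DIK1,DIK2} treated it by Riemann--Hilbert methods and estimated the error; see \cite{DIK3} for the history. Probabilistic proofs for smaller ranges of exponents appear in \cite{BF} and, for all circular beta ensembles, in \cite{CMNN}; the latter also continues holomorphically from small exponents. An operator approach to cumulant bounds, without the constant term, is developed in \cite{BD}.

For non-constant $V$, the only proof we know is that of \cite{BCL}. It carries out a steepest descent analysis of a Riemann--Hilbert problem with confluent hypergeometric parametrices, integrates a differential identity along the potentials $sV$, and imports the case $V=0$ from \cite{Ehr,DIK1,DIK2}. We need none of these steps. Apart from classical formulas and inequalities, our only inputs are the identity of Geronimo--Case and Borodin--Okounkov (Theorem \ref{BOthm}) and the two-constants theorem.

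The work closest in method is that of Basor and Widom \cite{BW}, who compared the Toeplitz and Wiener--Hopf determinants of one pure singularity. We take from them the ideas of moving the singularity off the circle, applying the Borodin--Okounkov identity, collapsing the Hankel operators onto the branch cuts, and starting with small imaginary exponents. They continue exact identities analytically, and this requires inverting the operators involved at the final values of the exponents. Here we continue an \emph{estimate}, so that operators need to be controlled only when their norms are small.

Several other ingredients have precedents. Comparison with pure singularities is the principle behind the localization method \cite{BS,Ehr}. Straightening the equilibrium measure by a change of variables is familiar for beta ensembles \cite{Sh}. The factorization into local determinants and one coupling determinant is in the spirit of \cite{GL}.

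\subsection{Outline of the proof}

Let $F_n$ be the quotient of $D_n(f)$ by its predicted value; see \eqref{Fn}. For each integer $N\ge1$ we construct a determinant $\Pi_{n,N}$ whose size does not depend on $n$. Both $F_n$ and $\Pi_{n,N}$ are holomorphic on $\Omega^{m+1}$, and we prove three estimates:
\begin{itemize}
\item[(a)] $\Pi_{n,N}=1+\bigO(\varepsilon_n)$ for all exponents (Lemma \ref{Pilemma});
\item[(b)] $F_n-\Pi_{n,N}=\bigO(n^{-N})$ for small imaginary exponents (Proposition \ref{small});
\item[(c)] $|F_n|\le n^{C}$ for all exponents (Lemma \ref{apriori}).
\end{itemize}
The two-constants theorem turns (b) and (c) into $F_n-\Pi_{n,N}=\bigO(n^{C-\lambda N})$ for all exponents, with $\lambda>0$ independent of $N$. Taking $N$ large finishes the proof.

All estimates hold for large $n$ and are uniform in the sense of Theorem \ref{main}. Constants denoted by $C$ do not depend on $n$, on $N$, or on the parameter $r$ introduced below. The $\bigO$-terms, and the threshold for $n$, may depend on $N$ but not on $r$.

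\section{Fredholm determinant identity for $D_n$}

For $u$ analytic and nonzero near $\T$, define two trace class Hankel operators on $\ell^2=\ell^2(\{0,1,\dots\})$ by
\begin{equation}\label{hankel}
H_1(u)_{pq}=\frac1{2\pi i}\oint_\T\frac{z^{-p-q-2}}{u(z)}\,dz,\qquad H_2(u)_{pq}=\frac1{2\pi i}\oint_\T u(z)z^{p+q}\,dz,
\end{equation}
and put $\Delta(u)=\det(I-H_1(u)H_2(u))$.

\begin{theorem}[{\cite{GC,BO}; see \cite{BW0} for short proofs}]\label{BOthm}
If $h$ is analytic near $\T$, then for every $n\ge1$,
\[
D_n(e^h)=\exp\Big(nh_0+\sum_{\ell\ge1}\ell h_\ell h_{-\ell}\Big)\,\Delta\big(z^ne^{h_+-h_-}\big).
\]
\end{theorem}

We use the parameters
\[
a_k=\frac{\alpha_k}2+\beta_k,\qquad b_k=\frac{\alpha_k}2-\beta_k,\qquad\text{so that}\qquad a_kb_k=\frac{\alpha_k^2}4-\beta_k^2 .
\]
On $\Omega$, the real parts of $a_k$, $b_k$ and $a_k+b_k$ exceed $-1$. Let $Q=W-nV$. For $\vec z=(z_0,\dots,z_m)$ with $|z_k|\le1$, define, with principal branches,
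\begin{equation}\label{reg}
f_{\vec z}(z)=e^{Q(z)}\prod_{k=0}^m(1-\bar z_kz)^{a_k}(1-z_k/z)^{b_k},\qquad
u(z)=z^ne^{Q_+(z)-Q_-(z)}\prod_{k=0}^m\frac{(1-\bar z_kz)^{a_k}}{(1-z_k/z)^{b_k}} .
\end{equation}
For $0<\vartheta<2\pi$ we have
\begin{equation}\label{log}
\log(1-e^{\pm i\vartheta})=\log|1-e^{i\vartheta}|\pm\tfrac i2(\vartheta-\pi),
\end{equation}
and therefore $f=f_{\vec t}$, where $\vec t=(t_0,\dots,t_m)$.

If all $|z_k|<1$, then $h=\log f_{\vec z}$ is analytic near $\T$. For $\ell\geq1$ its coefficients are $h_\ell=Q_\ell-\sum_ka_k\bar z_k^\ell/\ell$ and $h_{-\ell}=Q_{-\ell}-\sum_kb_kz_k^\ell/\ell$. Theorem \ref{BOthm} gives
\begin{equation}\label{BOreg}
D_n(f_{\vec z})=e^{S(\vec z)}\,\Delta(u)\prod_{k=0}^m(1-|z_k|^2)^{-a_kb_k},
\end{equation}
where
\[
S(\vec z)=nQ_0+\sum_{\ell\ge1}\ell Q_\ell Q_{-\ell}-\sum_{k=0}^m\big(a_kQ_-(1/\bar z_k)+b_kQ_+(z_k)\big)-\sum_{j\ne k}a_jb_k\log(1-\bar z_jz_k).
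\]
The function $S$ is continuous at $\vec z=\vec t$, and its value there already contains most of \eqref{asymp}:
\begin{equation}\label{St}
S(\vec t\,)=C_1n^2+C_2n+(\text{the first two lines of }C_4).
\end{equation}
To check this, expand $Q=W-nV$. For the terms containing $Q$, use $V_-=\overline{V_+}$ on $\T$ and the identity $\int h\,d\mu_V=h_0-\sum_{\ell\ge1}\ell(V_\ell h_{-\ell}+V_{-\ell}h_\ell)$ with $h=V$ and $h=W$. For the last sum, use \eqref{log} together with $a_jb_k+a_kb_j=\frac12\alpha_j\alpha_k-2\beta_j\beta_k$ and $a_jb_k-a_kb_j=\alpha_k\beta_j-\alpha_j\beta_k$.

\section{The pure singularity}

Fix $(\alpha,\beta)\in\Omega$ and let $a=\frac\alpha2+\beta$, $b=\frac\alpha2-\beta$. For $0<r\le1$, set
\[
\phi_r^+=(1-rz)^a,\qquad\phi_r^-=(1-r/z)^b,\qquad\phi_r=\phi_r^+\phi_r^-,\qquad v_r=z^n\phi_r^+/\phi_r^- .
\]
A special case of \eqref{BOreg} is
\begin{equation}\label{BOpure}
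D_n(\phi_r)=(1-r^2)^{-ab}\Delta(v_r),\qquad r<1 .
\end{equation}
By dominated convergence, $\phi_r\to\phi_1$ in $L^1(\T)$ as $r\to1$.

\subsection{Orthogonal polynomials}

Cauchy's beta integral \cite[\S5.12]{DLMF} gives
\[
[\phi_1]_p=\frac{(-1)^p\,\Gamma(1+a+b)}{\Gamma(1+a-p)\Gamma(1+b+p)},\qquad p\in\mathbb Z .
\]
With $(x)_l=x(x+1)\cdots(x+l-1)$, consider the monic polynomials of Askey \cite{Askey},
\begin{equation}\label{Phi}
\Phi_M(z)=\sum_{l=0}^M\frac{(-M)_l\,(b)_l}{l!\,(-M-a)_l}\,z^{M-l}.
\end{equation}
Suppose first that $a,b\notin\mathbb Z$. Then $[\phi_1]_{s+l}=[\phi_1]_s\,(s-a)_l/(1+b+s)_l$ for $s\in\mathbb Z$ and $l\geq0$. Hence $[\phi_1\Phi_M]_p$ equals $[\phi_1]_{p-M}$ times the Pfaff--Saalsch\"utz sum \cite[(16.4.3)]{DLMF}
\[
\sum_{l=0}^M\frac{(-M)_l(x)_l(y)_l}{l!\,(c)_l(1+x+y-c-M)_l}=\frac{(c-x)_M(c-y)_M}{(c)_M(c-x-y)_M}
\]
with $x=b$, $y=p-M-a$ and $c=-M-a$. This gives the following formula, which extends to all of $\Omega$ by continuity:
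\begin{equation}\label{moments}
[\phi_1\Phi_M]_p=\frac{\Gamma(1+a)\Gamma(M+1+a+b)}{\Gamma(M+1+a)}\cdot\frac{(-1)^p\,(-p)_M}{\Gamma(M+1+a-p)\Gamma(1+b+p)},\qquad p\in\mathbb Z.
\end{equation}
The right-hand side vanishes for $0\le p<M$. Column operations therefore make the Toeplitz matrix triangular, and we recover the formula of \cite{BS} (compare \cite{BoW}):
\begin{equation}\label{pure}
D_n(\phi_1)=\prod_{M=0}^{n-1}\frac{M!\,\Gamma(M+1+a+b)}{\Gamma(M+1+a)\Gamma(M+1+b)}=\frac{G(1+a)G(1+b)}{G(1+a+b)}\,n^{ab}\big(1+\bigO(n^{-1})\big).
\end{equation}
The last step uses $G(x+1)=\Gamma(x)G(x)$ and Barnes' expansion \cite[(5.17.5)]{DLMF}. In particular, $D_n(\phi_1)\ne0$ for all $n$.

Since $\Gamma(M+x)/\Gamma(M+y)=M^{x-y}(1+\bigO(M^{-1}))$, formulas \eqref{Phi} and \eqref{moments} also show that, for fixed $l\ge0$ and $M\to\infty$,
\begin{equation}\label{three}
\begin{gathered}
[\Phi_M]_{M-l}=[1/\phi_1^-]_{-l}+\bigO(M^{-1}),\qquad [\phi_1\Phi_M]_{M+l}=[\phi_1^+]_l+\bigO(M^{-1}),\\
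[\phi_1\Phi_M]_{-1-l}=\bigO(M^{-1-2\re\beta}).
\end{gathered}
\end{equation}

\subsection{A corner of the resolvent}

For $r<1$, consider the operator
\[
L_r=\begin{pmatrix}I&H_1(v_r)\\H_2(v_r)&I\end{pmatrix}\quad\text{on }\ell^2\oplus\ell^2 .
\]
Its determinant is $\Delta(v_r)$. By \eqref{BOpure} and \eqref{pure}, it is invertible when $r$ is close to $1$. Fix $N\ge1$, and let $B_r$ be the $2N\times2N$ matrix obtained from $I-L_r^{-1}$ by keeping the first $N$ coordinates in each copy of $\ell^2$.

\begin{lemma}\label{corner}
For each $n$, the limit $B_1=\lim_{r\to1}B_r$ exists and is holomorphic on $\Omega$. As $n\to\infty$, its $N\times N$ blocks satisfy
\[
B_1=\begin{pmatrix}\bigO(n^{-1})&\bigO(n^{-1+2\re\beta})\\ \bigO(n^{-1-2\re\beta})&\bigO(n^{-1})\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
We use the link between $L_r$ and orthogonal polynomials that underlies \cite{GC}. Identify the two copies of $\ell^2$ with the subspaces of $L^2(\T)$ having bases $\{z^p\}_{p\ge0}$ and $\{z^{-1-p}\}_{p\ge0}$, and let $P_+$ and $P_-$ be the corresponding projections. By \eqref{hankel},
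\[
L_r(Y,X)=\big(Y+P_+(X/v_r),\ X+P_-(v_rY)\big).
\]
Let $0\le q<N$. Since $D_{n+q}(\phi_1)\ne0$, for $r$ close to $1$ there is a unique monic polynomial $\Phi$ of degree $n+q$ with $[\phi_r\Phi]_p=0$ for $0\le p<n+q$. By Cramer's rule, $\Phi\to\Phi_{n+q}$ as $r\to1$. Put
\[
X_q=\frac{P_-(\phi_r\Phi)}{\phi_r^-},\qquad Y_q=\frac{P_+(z^{-n}\phi_r\Phi)}{\phi_r^+},\qquad Z_q=P_+(z^{-n}\phi_r^-\Phi).
\]
Then $\phi_r\Phi=\phi_r^-X_q+z^n\phi_r^+Y_q$. Dividing this by $z^n\phi_r^+$ and applying $P_+$ gives $Y_q+P_+(X_q/v_r)=Z_q$. Dividing it by $\phi_r^-$ and applying $P_-$ gives $X_q+P_-(v_rY_q)=0$. Thus $L_r^{-1}(Z_q,0)=(Y_q,X_q)$.

Let $\mathsf X,\mathsf Y,\mathsf Z$ be the $N\times N$ matrices whose $q$th columns hold the first $N$ coordinates of $X_q,Y_q,Z_q$. Since $Z_q$ is a monic polynomial of degree $q$, the matrix $\mathsf Z$ is triangular with unit diagonal. The two left blocks of $B_r$ are therefore $I-\mathsf Y\mathsf Z^{-1}$ and $-\mathsf X\mathsf Z^{-1}$.

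Each entry of $\mathsf X,\mathsf Y,\mathsf Z$ is a finite sum of products of coefficients of $\Phi$, $\phi_r$, $\phi_r^-$ and $1/\phi_r^\pm$. So it has a limit as $r\to1$, and this limit is holomorphic on $\Omega$. At $r=1$, the three estimates \eqref{three} give, in that order,
\[
\mathsf Z=I+\bigO(n^{-1}),\qquad\mathsf Y=I+\bigO(n^{-1}),\qquad\mathsf X=\bigO(n^{-1-2\re\beta}).
\]
This proves the claims for the left blocks. The right blocks follow by symmetry: replacing $\beta$ by $-\beta$ exchanges $a$ and $b$, turns $v_r(z)$ into $1/v_r(1/z)$, and so exchanges $H_1(v_r)$ and $H_2(v_r)$.
\end{proof}

We write $\phi_{r,k}$, $v_{r,k}$, $L_{r,k}$ and $B_{r,k}$ for these objects when $(\alpha,\beta)=(\alpha_k,\beta_k)$. Define the holomorphic function
\begin{equation}\label{Fn}
F_n=\frac{D_n(f)}{e^{S(\vec t\,)}\prod_{k=0}^m(2\pi\psi(t_k))^{a_kb_k}D_n(\phi_{1,k})}\qquad\text{on }\Omega^{m+1}.
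\end{equation}
By \eqref{St} and \eqref{pure}, formula \eqref{asymp} is equivalent to $F_n=1+\bigO(\varepsilon_n)$.

\section{Reduction to a determinant of fixed size}

\subsection{Change of variables}

Let $U(z)=ze^{V_-(z)-V_+(z)}$. Then $|U|=1$ on $\T$, and $zU'/U=2\pi\psi$ is positive there with mean $1$. So $U$ is an orientation preserving analytic diffeomorphism of $\T$. It is conformal near $\T$ and commutes with $z\mapsto1/\bar z$. For $w$ near $\T$, define
\[
\chi_k(w)=U^{-1}\big(U(t_k)w\big),\qquad\text{so that}\qquad\chi_k(1)=t_k,\quad\chi_k'(1)=\frac{t_k}{2\pi\psi(t_k)} .
\]
Throughout this section we take $z_k=\chi_k(r)$ in \eqref{reg}, with $r\le1$ close to $1$. Then $1/\bar z_k=\chi_k(1/r)$, and
\begin{equation}\label{density}
\lim_{r\to1}\frac{1-|z_k|^2}{1-r^2}=\frac1{2\pi\psi(t_k)} .
\end{equation}
This limit is the source of the last term of $C_4$.

In the coordinate $w$, the function $u$ differs from $v_{r,k}$ near $w=1$ by a regular factor. Indeed, since $z^ne^{Q_+-Q_-}=U^ne^{W_+-W_-}$, we have
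\begin{equation}\label{local}
u(\chi_k(w))\,\chi_k'(w)=v_{r,k}(w)\,g_k(w)^2,
\end{equation}
where, with $z=\chi_k(w)$,
\[
g_k(w)^2=U(t_k)^n\chi_k'(w)\,e^{W_+(z)-W_-(z)}\Big(\frac{1-\bar z_kz}{1-rw}\Big)^{a_k}\Big(\frac{1-r/w}{1-z_k/z}\Big)^{b_k}\prod_{j\ne k}\frac{(1-\bar z_jz)^{a_j}}{(1-z_j/z)^{b_j}} .
\]
The two quotients in large parentheses have removable singularities. As $(r,w)\to(1,1)$, they tend to the positive numbers $(2\pi\psi(t_k))^{\mp1}$. Also, $|U(t_k)|=1$. We take the square root factor by factor. Then $g_k$ is analytic in a fixed disc around $1$, continuous in $r$ up to $r=1$, and entire in the exponents, and $|g_k|^{\pm1}\le C$. Put
\[
\tilde g_k(x)=\frac{\chi_k'(1/x)}{x\,g_k(1/x)},\qquad
\mathcal A_{jk}(x,y)=\frac{\tilde g_j(x)\,g_k(y)}{\chi_j(1/x)-\chi_k(y)}-\frac{\delta_{jk}}{1-xy}.
\]
Each $\mathcal A_{jk}$ is analytic near $(1,1)$. For $j\ne k$, this holds because $t_j\ne t_k$. For $j=k$, it holds because
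\[
(1-xy)\mathcal A_{kk}(x,y)=\frac{g_k(y)}{g_k(1/x)}\cdot\frac{\chi_k'(1/x)\,(1/x-y)}{\chi_k(1/x)-\chi_k(y)}-1
\]
is analytic and vanishes where $xy=1$.

We can thus fix a small $\eta>0$, independent of $n$ and of the exponents, such that for $\rho:=1-\eta\le r\le1$ all the $\mathcal A_{jk}$ are analytic and bounded by $C$ on $|x-1|,|y-1|\le2\eta$. There
\begin{equation}\label{taylor}
\mathcal A_{jk}(x,y)=\sum_{p,q\ge0}c_{jk}^{pq}\,(1-x)^p(1-y)^q,\qquad|c_{jk}^{pq}|\le C(2\eta)^{-p-q}.
\end{equation}

\subsection{The determinant $\Pi_{n,N}$}

Truncate the series \eqref{taylor} and expand it in monomials:
\[
\mathcal A^N_{jk}(x,y):=\sum_{p,q<N}c_{jk}^{pq}\,(1-x)^p(1-y)^q=\sum_{p,q<N}(A_r)_{jp,kq}\,x^py^q .
\]
This defines a square matrix $A_r$ of size $(m+1)N$. It is $\bigO(1)$, continuous in $r\in[\rho,1]$, and entire in the exponents. Let $\mathbf A_r=\diag(A_r^T,A_r)$. Let $\mathbf B_r$ be the $2\times2$ block matrix in which each block is the direct sum over $k$ of the corresponding blocks of $B_{r,k}$. We define
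\[
\Pi_{n,N}=\det(I+\mathbf B_1\mathbf A_1).
\]

\begin{lemma}\label{Pilemma}
The function $\Pi_{n,N}$ is holomorphic on $\Omega^{m+1}$, and $\Pi_{n,N}=1+\bigO(\varepsilon_n)$.
\end{lemma}

\begin{proof}
Holomorphy follows from Lemma \ref{corner}. Choose $s\in\mathbb R$ with $|\re\beta_k-s|\le\gamma/2$ for all $k$. Conjugation by $\diag(n^{-s}I,n^sI)$ leaves $\mathbf A_1$ unchanged. By Lemma \ref{corner}, it makes all entries of $\mathbf B_1$ of size $\bigO(n^{-1+\gamma})$. Hence $\Pi_{n,N}=1+\tr(\mathbf B_1\mathbf A_1)+\bigO(n^{-2+2\gamma})$. The trace involves only the diagonal blocks of $\mathbf B_1$, so it is $\bigO(n^{-1})$.
\end{proof}

\subsection{Small imaginary exponents}

\begin{proposition}\label{small}
There is $\tau>0$ such that, for every $N\geq 1$,
\[
F_n=\Pi_{n,N}+\bigO(n^{-N})
\]
uniformly for $\alpha_k,\beta_k$ in the segment $J=[-i\tau,i\tau]$.
\end{proposition}

\begin{proof}
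Let $\tau\le1$ and $\rho<r<1$. In this proof, $C$ is also independent of $\tau$. We write $\|\cdot\|_1$ for the trace norm. For trace class operators $T,T'$ of operator norm at most $\frac12$, differentiation along the segment from $T$ to $T'$ gives
\begin{equation}\label{lip}
|\log\det(I-T)-\log\det(I-T')|\le2\|T-T'\|_1 .
\end{equation}

\emph{Step 1: collapsing the contours.} The function $v_{r,k}$ is analytic in the unit disc cut along $[0,r]$. Taking its jump across the cut, we find for $\Psi$ analytic in the closed disc
\begin{equation}\label{jump}
\frac1{2\pi i}\oint_\T v_{r,k}\Psi\,dw=\int_0^1\nu_k\Psi\,dy,\qquad\nu_k(y)=\one_{y<r}\,\frac{\sin\pi b_k}{\pi}\,y^n(1-ry)^{a_k}\Big(\frac ry-1\Big)^{-b_k}.
\end{equation}
The same holds for $1/v_{r,k}(1/w)$, with the weight $\mu_k$ obtained from $\nu_k$ by exchanging $a_k$ and $b_k$. Because the exponents are imaginary,
\begin{equation}\label{weights}
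|\mu_k(y)|,\ |\nu_k(y)|\le C\tau y^n,\qquad0<y<1 .
\end{equation}

The function $u$ continues from $\T$ to the region $\rho\le|U|\le1/\rho$ cut along the arcs $\chi_k([\rho,r])$ and $\chi_k([1/r,1/\rho])$. The arguments of $1-\bar z_kz$ and $1-z_k/z$ are bounded in this region, so $|u/U^n|^{\pm1}\le C$ there. In \eqref{hankel}, push the contour of $H_2(u)$ onto the curve $|U|=\rho$ and the inner cuts. Push the contour of $H_1(u)$ onto the curve $|U|=1/\rho$ and the outer cuts.

For $|\zeta|<1$, the matrix $(\zeta^{p+q})_{p,q}$ has trace norm $(1-|\zeta|^2)^{-1}$. So the two curves contribute $\bigO(\rho^n)$ in trace norm. On the cuts we substitute $z=\chi_k(y)$ or $z=\chi_k(1/x)$, and use \eqref{local} and the jumps found above. The result is
\begin{equation}\label{EE}
\|H_s(u)-E_s^TE_s\|_1=\bigO(\rho^n),\qquad s=1,2,
\end{equation}
where $E_1,E_2:\ell^2\to L^2(0,1)^{m+1}$ are defined by
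\begin{align*}
(E_1\xi)_k(x)&=\one_{x>\rho}\,\mu_k(x)^{1/2}\,\tilde g_k(x)\sum_{p\ge0}\xi_p\,\chi_k(1/x)^{-p-1},\\
(E_2\xi)_k(y)&=\one_{y>\rho}\,\nu_k(y)^{1/2}\,g_k(y)\sum_{p\ge0}\xi_p\,\chi_k(y)^{p}.
\end{align*}
Here $T$ denotes the transpose, without complex conjugation, and any fixed measurable square roots may be used. Both operators are Hilbert--Schmidt, since the weights vanish on $(r,1)$.

We have $1-|\chi_k(y)|\ge(1-y)/C$ and $|\chi_k(1/x)|^{-1}=|\chi_k(x)|$. So, by \eqref{weights}, the kernels of $E_sE_s^*$ are bounded by $C\tau/((1-x)+(1-y))$. Hilbert's inequality, which says that the kernel $1/(x+y)$ has norm $\pi$ on $L^2(0,\infty)$, gives $\|E_s\|^2\le C\tau$. We now fix $\tau$, independently of $N$, so that $\|E_s\|^2\le\frac12$.

Set $K=E_1E_2^T$, so that $\|K\|\le\frac12$. By \eqref{lip}, \eqref{EE} and the cyclic invariance of the determinant,
\begin{equation}\label{step1}
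\Delta(u)=\det(I-KK^T)\,\big(1+\bigO(\rho^n)\big).
\end{equation}
Summing the geometric series shows that the kernel of $K$ is
\[
K_{jk}(x,y)=\one_{x,y>\rho}\ \mu_j(x)^{1/2}\Big(\frac{\delta_{jk}}{1-xy}+\mathcal A_{jk}(x,y)\Big)\nu_k(y)^{1/2}.
\]

\emph{Step 2: truncation.} Let $\hat K$ be the operator with kernel
\[
\hat K_{jk}(x,y)=\mu_j(x)^{1/2}\Big(\frac{\delta_{jk}}{1-xy}+\mathcal A^N_{jk}(x,y)\Big)\nu_k(y)^{1/2},\qquad0<x,y<1 .
\]
We claim that $\|K-\hat K\|_1=\bigO(n^{-N})$. On the square $x,y>\rho$, the difference is the sum of the rank one kernels
\[
c^{pq}_{jk}\,\mu_j(x)^{1/2}(1-x)^p\,\nu_k(y)^{1/2}(1-y)^q,\qquad\max(p,q)\ge N .
\]
For $\rho<x<1$, the quantity $x^{n/2}(1-x)^p$ is at most $\eta^p$. If $p\geq N$, it is at most $\eta^{p-N}x^{n/2}(1-x)^N=\bigO(\eta^pn^{-N})$. By \eqref{taylor} and \eqref{weights}, each of these kernels thus has trace norm $\bigO(2^{-p-q}n^{-N})$, uniformly in $p$ and $q$, and this is summable.

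On the two remaining rectangles, $x\le\rho$ and $y\le\rho<x$, the kernel of $K$ vanishes. There the expansion $1/(1-xy)=\sum_px^py^p$ and \eqref{weights} show that $\hat K$ contributes $\bigO(\rho^{n/2})$. This proves the claim. By \eqref{lip} and \eqref{step1},
\begin{equation}\label{step2}
\Delta(u)=\det(I-\hat K\hat K^T)\,\big(1+\bigO(n^{-N})\big).
\end{equation}

\emph{Step 3: factoring out the pure singularities.} Define $\hat E_1,\hat E_2:(\ell^2)^{m+1}\to L^2(0,1)^{m+1}$ by
\[
(\hat E_1\xi)_k(x)=\mu_k(x)^{1/2}\sum_{p\geq0}\xi_{k,p}\,x^p,\qquad(\hat E_2\xi)_k(y)=\nu_k(y)^{1/2}\sum_{p\geq0}\xi_{k,p}\,y^p .
\]
Extend $A_r$ by zeros to $(\ell^2)^{m+1}$. Then $\hat K=\hat E_1(I+A_r)\hat E_2^T$. By \eqref{jump}, the operator $\hat H_s:=\hat E_s^T\hat E_s$ equals $\bigoplus_kH_s(v_{r,k})$. Let $\mathbf L=\big(\begin{smallmatrix}I&\hat H_1\\\hat H_2&I\end{smallmatrix}\big)$, which is the direct sum of the operators $L_{r,k}$. For $r$ close to $1$ it is invertible, and
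\begin{align*}
\det(I-\hat K\hat K^T)&=\det\big(I-\hat H_1(I+A_r)\hat H_2(I+A_r^T)\big)=\det\big(\mathbf L+(\mathbf L-I)\mathbf A_r\big)\\
&=\det\mathbf L\cdot\det\big(I+(I-\mathbf L^{-1})\mathbf A_r\big)=\det(I+\mathbf B_r\mathbf A_r)\prod_{k=0}^m\Delta(v_{r,k}).
\end{align*}
The last equality holds because $\mathbf A_r$ involves only the first $N$ coordinates of each copy of $\ell^2$.

\emph{Step 4: the limit $r\to1$.} Combining Step 3 with \eqref{step2}, \eqref{BOreg} and \eqref{BOpure}, we obtain
\[
\frac{D_n(f_{\vec z})}{e^{S(\vec z)}\prod_kD_n(\phi_{r,k})}\prod_{k=0}^m\Big(\frac{1-|z_k|^2}{1-r^2}\Big)^{a_kb_k}=\det(I+\mathbf B_r\mathbf A_r)\,\big(1+\bigO(n^{-N})\big),
\]
with an error term that is uniform in $r$. Let $r\to1$ with $n$ fixed. By bounded convergence and \eqref{density}, the left-hand side tends to $F_n$. By Lemma \ref{corner}, the determinant on the right tends to $\Pi_{n,N}$, which is $\bigO(1)$ by Lemma \ref{Pilemma}.
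\end{proof}

\section{Continuation in $\alpha_k$ and $\beta_k$}

\subsection{A polynomial bound}

\begin{lemma}\label{apriori}
On each compact subset of $\Omega^{m+1}$, we have $|F_n|\le n^C$ for large $n$.
\end{lemma}

\begin{proof}
By \eqref{pure}, it is enough to show that $|D_n(f)|\le n^Ce^{\re S(\vec t\,)}$. Heine's formula
\begin{equation}\label{heine}
D_n(f)=\frac1{n!}\int_{\T^n}\prod_{j<k}|w_j-w_k|^2\prod_{j=1}^nf(w_j)\frac{|dw_j|}{2\pi}
\end{equation}
gives $|D_n(f)|\le D_n(|f|)$. The function $|f|$ is the symbol with data $\re\alpha_k$, $i\im\beta_k$ and $\re W|_\T$. Passing to these data replaces $C_2$ by $\re C_2$, so by \eqref{St} it changes $\re S(\vec t\,)$ by $\bigO(1)$. We may therefore assume that $W$ is real on $\T$ and that $b_k=\bar a_k$.

This time take $z_k=(1-\frac1n)t_k$ in \eqref{reg}, and write $f_{\vec z}=e^h$ with $h$ real on $\T$. On $\T$ we have $|u|=1$ and $|u'|\le Cn$. Hence $H_2(u)=H_1(u)^*$ is a contraction, and $0\le\Delta(u)\le1$. Moreover, $S(\vec z)=S(\vec t\,)+\bigO(1)$, because $Q_\pm'=\bigO(n)$ near $\T$. So \eqref{BOreg} gives
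\begin{equation}\label{smoothbound}
D_n(e^h)\le n^Ce^{\re S(\vec t\,)} .
\end{equation}

It remains to compare $D_n(f)$ with $D_n(e^h)$. Let $\varphi$ be a polynomial of degree less than $n$, and set $\Psi=\varphi e^{h_+}$. Then $\Psi$ is analytic in the closed disc, while $\Psi/u=z^{-n}\varphi e^{h_-}$ is analytic outside the disc and vanishes at infinity. Consequently,
\[
\Psi(z)=\frac1{2\pi i}\oint_\T\Psi(w)\,\frac{1-u(z)/u(w)}{w-z}\,dw
\]
for $z$ just inside $\T$, and by continuity for $z\in\T$. For $z\in\T$, the fraction in the integrand is at most $C\min(n,|w-z|^{-1})$ in modulus. Since $|\Psi|^2=|\varphi|^2e^{h-h_0}$ on $\T$, the Cauchy--Schwarz inequality yields
\[
|\varphi(z)|^2e^{h(z)}\le Cn\int_\T|\varphi|^2e^h\,\frac{|dw|}{2\pi},\qquad z\in\T .
\]
Let $\varphi_0,\dots,\varphi_{n-1}$ be the orthonormal polynomials for the weight $e^h$. Choosing $\varphi=\sum_j\overline{\varphi_j(z)}\varphi_j$, we get $e^h\sum_j|\varphi_j|^2\le Cn$ on $\T$. The Gram matrix $\mathsf G$ of the $\varphi_j$ for the weight $f$ is positive definite, so
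\begin{equation}\label{gram}
\frac{D_n(f)}{D_n(e^h)}=\det\mathsf G\le e^{\tr(\mathsf G-I)}\le\exp\Big(Cn\int_\T|fe^{-h}-1|\,|dz|\Big).
\end{equation}

Finally, on $\T$ we have $|\partial_r\log(1-rz/t_k)|\le2/|z-t_k|$ for $\frac12\le r<1$. Hence $|fe^{-h}-1|\le C\sum_k(n|z-t_k|)^{-1}$ when $z$ is at distance at least $1/n$ from every $t_k$. When $|z-t_k|\le1/n$, we have instead $fe^{-h}\le C(n|z-t_k|)^{\alpha_k}$, with $\alpha_k>-1$. The integral in \eqref{gram} is therefore at most $Cn^{-1}\log n$. Together with \eqref{smoothbound}, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We use the two-constants theorem \cite[Theorem 4.3.7]{Ra} in the following form. Let $R\subset\C$ be an open rectangle containing the segment $J$, and let $R'\subset R$ be compact. There is $\lambda'>0$ with this property: if $\Psi$ is holomorphic near $\overline R$, $|\Psi|\le1$ on $R$ and $|\Psi|\le\delta\le1$ on $J$, then $|\Psi|\le\delta^{\lambda'}$ on $R'$. One may take for $\lambda'$ the minimum over $R'$ of the harmonic measure of $J$ in $R\setminus J$, extended by $1$ on $J$.

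Applying this to one variable at a time gives the same statement for a product of rectangles. The segment $J$ is replaced by a product of segments, and the exponent becomes the product of the individual exponents.

Let $\mathcal K\subset\Omega^{m+1}$ be compact, and let $J$ be as in Proposition \ref{small}. Since $\Omega$ is the product of a half-plane and a strip, there is a product $\mathcal R$ of $2m+2$ open rectangles that contains $\mathcal K\cup J^{2m+2}$ and has compact closure in $\Omega^{m+1}$. By Lemmas \ref{Pilemma} and \ref{apriori}, there is $C>0$, independent of $N$, such that $|F_n-\Pi_{n,N}|\le n^C$ on $\mathcal R$ for large $n$. By Proposition \ref{small}, this difference is $\bigO(n^{-N})$ on $J^{2m+2}$. The two-constants theorem, applied to $n^{-C}(F_n-\Pi_{n,N})$, gives
\[
F_n-\Pi_{n,N}=\bigO(n^{C-\lambda N})\qquad\text{on }\mathcal K,
\]
where $\lambda>0$ depends only on $\mathcal K$, $\mathcal R$ and $J$. Fix $N\ge(C+1)/\lambda$. Then Lemma \ref{Pilemma} gives $F_n=1+\bigO(\varepsilon_n)$ on $\mathcal K$, which is \eqref{asymp}. The constants in the proof depend on the points $t_k$ only through a lower bound on their mutual distances, so the estimate has the stated uniformity.

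To prove \eqref{deriv}, apply \eqref{asymp} on a compact neighborhood of $\mathcal K$. For large $n$, the function $\mathcal E_n$ is holomorphic there, being the principal logarithm of a holomorphic function close to $1$. Around a point of $\mathcal K$, take a polydisc with a small fixed radius in each $\alpha_k$ and radius $1/\log n$ in each $\beta_k$. On this polydisc, $\gamma$ differs from its value at the center by at most $2/\log n$, so $\varepsilon_n$ changes by a factor of at most $e^4$. Cauchy's inequalities now give \eqref{deriv}. \qed

\end{document}
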